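\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Moving domain walls of arbitrary angle\\ in B\'enard-Rayleigh convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier-Stokes-Boussinesq equations between rigid plates, slightly above onset, and two sets of steady rolls meeting at a prescribed angle. Under the usual condition $g>1$ on their cubic coupling, we prove that rolls with a non critical wave number, anywhere in the bistable band, are invaded by the other set through a domain wall travelling at constant speed. The speed and the wave number left behind are determined at leading order. The wall may move in any direction of a fixed sector around the axis of the invaded rolls. No rationality or Diophantine condition is needed, although the flow is in general quasiperiodic along the wall. For the orthogonal wall we also prove spectral stability with respect to perturbations having its period and symmetry along the wall.
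\end{abstract}

\section{Introduction}

A layer of viscous fluid heated from below starts to convect when the Rayleigh number $\mathcal R$ exceeds a critical value $\mathcal R_c$. Near onset the motion takes the form of rolls. As no horizontal direction is preferred, a large layer fills with patches of differently oriented rolls, separated by domain walls, also called grain boundaries \cite{CH}.

The rigorous theory of these defects deals with steady flows, periodic along the wall. Symmetric walls were constructed for the Swift-Hohenberg equation in \cite{HS,SW}, and for the Navier-Stokes-Boussinesq (N-S-B) equations by Haragus and Iooss \cite{HI}. For orthogonal walls, Buffoni, Haragus and Iooss \cite{BHI} derived the amplitude system of Manneville and Pomeau \cite{MP} and found a heteroclinic orbit of it. Iooss \cite{Io1,Io2} then obtained steady orthogonal walls for the N-S-B equations, assuming a conjecture on a fourth order differential equation.

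The wave numbers in \cite{Io2} occupy a vanishing fraction of the band in which rolls exist. For other wave numbers the wall is expected to move, and this motion is a basic mechanism for the coarsening of roll patterns. It has been studied formally and numerically on model equations \cite{TC,MNT,BV,HV}. We know of no existence proof for the N-S-B equations.

A moving wall is steady in no frame, since the rolls on both sides are at rest. It is a modulated front. Such fronts were constructed by Collet and Eckmann \cite{CE}, and later by center manifold methods \cite{EW,HaS,DSSS}, mostly for a pattern invading the trivial state. In two horizontal dimensions these methods need a spectral gap, which exists only if the pattern is periodic along the front. The recent work of Hilder and Jansen \cite{HJ} on Swift-Hohenberg type equations is restricted to rational directions for this reason.

We construct here moving walls for the full N-S-B equations, with a prescribed angle between the rolls. At leading order the amplitudes $A$ and $B$ of the invading and invaded rolls satisfy
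\begin{equation}\label{red}
\begin{aligned}
A''+CA'+A(1-A^2-gB^2)&=0,\\
CB'+B(\rho-B^2-gA^2)&=0,\qquad \rho=1-q^2,
\end{aligned}
\end{equation}
where $C$ is the scaled speed and $q$ the scaled detuning of the invaded rolls. This is the travelling wave form of the equations of \cite{MP,TC}, without their small fourth derivative.

We use no center manifold. Instead, the problem is written as a fixed point equation whose Fourier multipliers converge in norm, a device used for lattice solitary waves by Friesecke and Pego \cite{FP}. Two facts make this possible here. First, a Fourier mode which comes close to the critical circle, other than the four basic ones, oscillates in time at a frequency much larger than the growth rate. So the motion of the wall removes the small divisors. Second, the neutral phases of the rolls can be handled without exponential weights, which are unavailable because the pressure has arbitrarily slow decay rates in the quasiperiodic case. We work in a Banach algebra of functions with limits at infinities, having an ideal modulo which every multiplier acts as a constant.

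Section \ref{s2} introduces the reduced system and states the results, Theorems \ref{walls} and \ref{stab}. Section \ref{s3} sets up the perturbed system and the function spaces, and section \ref{s4} gives the estimates for the multipliers. In section \ref{s5} we perform a Lyapunov-Schmidt reduction and solve the bifurcation equation. Section \ref{s6} treats stability. The Appendix contains the study of (\ref{red}).

\section{The reduced system}\label{s2}

Let $\mathbf x=(x,y)\in\R^2$ and $z\in I=(-\frac12,\frac12)$. Let $u=(V,\theta)$, where $V=(V_h,V_z)$ is the velocity and $\theta$ the deviation from the conduction temperature. The N-S-B equations with rigid plates are
\begin{equation}\label{NSB}
M(\partial_tu+V\cdot\nabla u)+(\nabla p,0)=\Delta u+\mu Eu,\qquad \nabla\cdot V=0,\qquad u|_{z=\pm1/2}=0.
\end{equation}
Here $\mu=\mathcal R^{1/2}$, $Mu=(\mathcal P^{-1}V,\theta)$, $Eu=(\theta e_z,V_z)$, and $\mathcal P>0$ is the Prandtl number.

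Set $\mathbb V=H_0^1(I;\mathbb C^4)$ and write $(\cdot,\cdot)$ for scalar products in $L^2(I)$. For a horizontal wave vector $K$ put $\nabla_K=(iK,\partial_z)$ and
\[
\V_K=\{u\in\mathbb V:\nabla_K\cdot V=0\},\qquad a_K(u,v)=(\nabla_Ku,\nabla_Kv)-\mu_c(Eu,v),
\]
with $\mu_c=\mathcal R_c^{1/2}$. In $\V_0$ we add the zero flux condition $\int_IV_x\,dz=0$, which is automatic for $K=(K_x,0)\ne0$. The reflection $(V_h,V_z,\theta)(z)\mapsto(V_h,-V_z,-\theta)(-z)$ splits $\V_K$ into eigenspaces $\V_K^\pm$ with eigenvalues $\pm1$.

Like the earlier works, we start from the classical linear theory (\cite{Ch}, and section 2 of \cite{HI}), in which the shape of the neutral curve is known from computation. It states the following. The form $a_K$ is nonnegative on $\V_K$, and degenerate only for $|K|=k_c$. For $|K|$ near $k_c$ its lowest eigenvalue $\lambda(|K|)$ with respect to $(M\cdot,\cdot)$ is simple, and
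\begin{equation}\label{lambda}
\lambda(k)=\ell_0^2(k-k_c)^2+\mathcal O(|k-k_c|^3),\qquad \ell_0>0.
\end{equation}
The eigenvector is $\zeta_K=(iK|K|^{-2}\psi',\psi,\vartheta)\in\V_K^-$, with $\psi,\vartheta$ real, even in $z$, and analytic in $|K|$. We normalize by $(M\zeta_K,\zeta_K)=1$. For $|K|=k_c$ the number $\tau=(E\zeta_K,\zeta_K)=2\int\psi\vartheta$ is positive, since $a_K(\zeta_K,\zeta_K)=0$.

To define the cubic coefficients, let $u\otimes\tilde u$ be the $3\times4$ matrix with entries $V_i(M\tilde u)_j$. For $K,K'$ of length $k_c$ making an angle $\alpha\in[0,\pi]$, set
\[
L(\alpha)=\sup_{0\neq v\in\V^+_{K+K'}}\frac{|(\zeta_K\otimes\zeta_{K'}+\zeta_{K'}\otimes\zeta_K,\nabla_{K+K'}v)|^2}{a_{K+K'}(v,v)},
\]
\begin{equation}\label{g}
\gamma=\tfrac12L(\pi)+\tfrac14L(0),\qquad g=g(\alpha,\mathcal P)=\frac{L(\pi)+L(\alpha)+L(\pi-\alpha)}{2\gamma}.
\end{equation}
For $\alpha=\pi$ the numerator of $L$ involves only the temperature component of $v$, through the heat flux $\psi\vartheta$. This flux is not constant, so $\gamma>0$. We check in subsection \ref{s51} that $g$ is the usual ratio of cross coupling to self coupling.

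The following result is proved in Appendix \ref{A1}.

\begin{theorem}\label{front}
Let $g>1$ and $0<q^2<1-1/g$. There is exactly one $C=C_*>0$ for which (\ref{red}) has a solution $(A_*,B_*)$ with $A_*'<0<B_*'$, going from $(1,0)$ at $-\infty$ to $(0,\sqrt\rho)$ at $+\infty$. This solution is unique up to translation and converges exponentially. Moreover $C_*<2$, $C_*$ increases strictly with $q^2$, $C_*=\mathcal O(q^2)$ as $q\to0$, and
\begin{equation}\label{speed}
C_*\int_\R(A_*'^2+B_*'^2)\,dX=\frac{q^2(2-q^2)}4.
\end{equation}
\end{theorem}

We take the wall parallel to the $y$ axis. For an angle $\alpha\in(0,\pi)$ and a small tilt $\beta$, define
\begin{equation}\label{scal}
\begin{gathered}
n_1=(\sin(\alpha+\beta),\cos(\alpha+\beta)),\qquad n_2=(\sin\beta,\cos\beta),\qquad \zeta_j=\zeta_{k_cn_j},\\
\mu=\mu_c+\eps^2/\tau,\qquad k_1=(k_c+\eps\sigma/\ell_0)n_1,\qquad k_2=(k_c+\eps q/\ell_0)n_2,\\
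\ell=\ell_0\sin(\alpha+\beta),\qquad c=\eps\ell C,\qquad X=\eps(x-ct)/\ell,\qquad \phi_j=k_j\cdot\mathbf x.
\end{gathered}
\end{equation}
The rolls have amplitude of order $\eps$. For $\beta=0$, those with wave vector $k_2$ are perpendicular to the wall. Our main result is the following.

\begin{theorem}\label{walls}
Fix $\mathcal P>0$ and $\alpha\in(0,\pi)$ with $g>1$, and fix $q$ with $0<q^2<1-1/g$. There is $\eps_0>0$ such that, for all $0<\eps<\eps_0$ and all $|\beta|<\eps_0$, there are real numbers $C,\sigma$ and a bounded classical solution
\[
u=U(X,\phi_1,\phi_2,z)
\]
of (\ref{NSB}), with $U$ $2\pi$-periodic in $\phi_1$ and $\phi_2$, having the following properties.

i) As $X\to-\infty$, $U$ converges uniformly to steady rolls with wave vector $k_1$. As $X\to+\infty$, it converges uniformly to steady rolls with wave vector $k_2$.

ii) As $(\eps,\beta)\to0$, the speed and the wave number behind the wall satisfy
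\[
c=\eps\ell_0\sin\alpha\,(C_*+o(1)),\qquad |k_1|=k_c+o(\eps),
\]
and, uniformly in all variables,
\[
U=\eps\gamma^{-1/2}\big(A_*(X)\zeta_1e^{i\phi_1}+B_*(X)\zeta_2e^{i\phi_2}+c.c.\big)+o(\eps).
\]
\end{theorem}

For $\alpha=\pi/2$ and $\beta=0$ this is the orthogonal wall. It is periodic in $y$, and periodic in time in the moving frame. We shall see that it can be chosen symmetric under $y\mapsto-y$. Call \emph{Floquet solution} a solution $e^{\eps^2\Lambda t}v(X,\phi,z)$ of the equations linearized at this wall which is symmetric in $y$, has zero flux in the $x$ direction, and belongs to
\[
\mathcal W_\eta=\{v:\ e^{-\eta|X|}v\in L^2(\R\times\mathbb T^2;\mathbb V)\},\qquad \eta>0.
\]
No decay at infinities is required in this class.

\begin{theorem}\label{stab}
Let $\alpha=\pi/2$, $\beta=0$, and assume in addition $q^2<2/3$ (which is automatic if $g\le3$). There are $\eta,\eta_1>0$ such that, for $\eps$ small enough, every Floquet solution with $\re\Lambda\ge-\eta_1$ is a linear combination of $\partial_xu$ and $\partial_tu$.
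\end{theorem}

\begin{remark}
The condition $g>1$ says that critical rolls are stable against rolls turned by $\alpha$, and $q^2<1-1/g$ says the same for the detuned rolls. The supremum $L(\pi)$ is reached at a $v$ without velocity, which is admissible for every $K$. Hence $\liminf_{\alpha\to0}g\ge2$, and $g>1$ for small angles. For the other angles, $g>1$ is the outcome of the classical computations of \cite{SLB}. For $\alpha=\pi/2$, the minimum of $g$ over all Prandtl numbers is reported in \cite{Io2} to be $1.227$.
\end{remark}

\begin{remark}
The flow is periodic along the wall only when the $y$ components of $k_1$ and $k_2$ are commensurate. Theorem \ref{walls} ignores this distinction, and no values of $\eps$ or $\beta$ are excluded.
\end{remark}

\begin{remark}
The number $\eps_0$ depends on $q$, so we do not reach the steady walls of \cite{Io2}. We do not treat large tilts $\beta$, and we make no uniqueness claim for $U$. Theorem \ref{stab} concerns the spectrum only, and not perturbations which break the period or the symmetry in $y$.
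\end{remark}

\section{Setting of the perturbed system}\label{s3}

\subsection{Fourier formulation}

Expand $U=\sum_{m\in\mathbb Z^2}U_m(X,z)e^{im\cdot\phi}$, and call $m$ even or odd according to the parity of $m_1+m_2$. Let $\xi$ be the Fourier variable dual to $X$, and $D=-i\partial_X$. The function $e^{i\xi X+im\cdot\phi}$ has horizontal wave vector
\[
K_m(\xi)=m_1k_1+m_2k_2+(\eps\xi/\ell)e_x,
\]
and $\partial_t$ acts on it as multiplication by $-i\eps^2C\xi$.

For $[f,F]\in\mathbb H=L^2(I;\mathbb C^4\times\mathbb C^{3\times4})$, let $R^\pm(K,\omega)[f,F]$ be the solution $u\in\V_K^\pm$ of
\begin{equation}\label{res}
a_K(u,v)+\omega(Mu,v)=(f,v)+(F,\nabla_Kv)\qquad\text{for all }v\in\V_K^\pm.
\end{equation}
Let $S$ act on even modes and $G$ on odd modes, with symbols
\[
S_m(\xi)=R^+\big(K_m(\xi),-i\eps^2C\xi\big),\qquad G_m(\xi)=\eps^2R^-\big(K_m(\xi),\eps^2(1-iC\xi)\big).
\]
We look for $U=\eps W+\eps^2Y$, where $W$ has only odd modes and $Y$ only even modes. Since $M(V\cdot\nabla)u=\nabla\cdot(u\otimes u)$, the weak form of (\ref{NSB}) follows from
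\begin{align}
Y&=S\big[\eps^2\tau^{-1}EY,\ W\otimes W+\eps^2Y\otimes Y\big],\label{even}\\
W&=G\big[(M+\tau^{-1}E)W,\ W\otimes Y+Y\otimes W\big].\label{odd}
\end{align}
Indeed, test functions of the opposite parity in $z$ give no further condition, by the reflection symmetry.

\subsection{Function spaces}

Functions of $X$ take their values in a Hilbert space. For an integer $s\ge0$, let $\I^s$ be the space of $f\in H^s(\R)$ which can be written $f=f_1+f_2'$ with $f_1\in L^1$ and $f_2\in L^2$. For $s\ge1$, let $\Y^s$ be the space of bounded $F$ with $F'\in\I^{s-1}$. These are Banach spaces for the norms
\[
\|f\|_{\I^s}=\|f\|_{H^s}+\inf(\|f_1\|_{L^1}+\|f_2\|_{L^2}),\qquad \|F\|_{\Y^s}=\|F\|_\infty+\|F'\|_{\I^{s-1}}.
\]
Clearly $\I^s\subset H^s\subset\Y^s$ for $s\geq 1$. For an operator valued symbol $T(\xi)$ put
\[
|T|_*=\sup_\R\|T\|+\|T\|_{C^2[-1,1]},\qquad T^\flat(\xi)=\frac{T(\xi)-T(0)}{i\xi}.
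\]
No regularity is required outside $[-1,1]$. For $F\in\Y^s$ we define
\[
T(D)F=T(0)F+T^\flat(D)F',
\]
which agrees with the usual definition on $H^s$.

\begin{lemma}\label{spaces}
i) Elements of $\Y^s$ have limits at $\pm\infty$, and $f\mapsto\int_0^Xf$ is bounded from $\I^{s-1}$ to $\Y^s$.

ii) Pointwise bounded bilinear products are bounded from $\Y^s\times\Y^s$ to $\Y^s$, and from $\Y^s\times\I^r$ to $\I^r$ for $0\le r\le s$.

iii) The operators $T(D):\I^s\to\I^s$ and $T(D)-T(0):\Y^s\to\I^s$ have norm $\mathcal O(|T|_*)$. As an operator from $\Y^s$ to $\I^{s-1}$, the second has norm $\mathcal O(\sup\|T^\flat\|+\sup\|T^{\flat\flat}\|)$. If in addition $\xi T(\xi)$ is bounded, then $T(D)$ is bounded from $\I^{s-1}$ to $\I^s$.
\end{lemma}

\begin{proof}
i) We have $\int_0^Xf=\int_0^Xf_1+f_2(X)-f_2(0)$ and
\[
|f_2(X)|\le\|f_2\|_{L^2(X,X+1)}+\|f-f_1\|_{L^1(X,X+1)},
\]
which is bounded and tends to $0$ at infinities.

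ii) The Sobolev bounds are standard. Moreover $Ff=(Ff_1-F'f_2)+(Ff_2)'$, and $F'f_2\in L^1$. This gives the second assertion, and the Leibniz rule gives the first.

iii) The identity $T(D)f=T(0)f+(T^\flat(D)f)'$ and Plancherel's theorem bound $T(D)$ on each $\I^r$ by a multiple of $\sup\|T\|+\sup\|T^\flat\|$. One derivative is gained if $\xi T$ is bounded. Apply this to the symbol $T^\flat$ and to $f=F'$, noting that $T^\flat$, $T^{\flat\flat}$ and $\xi T^\flat$ are $\mathcal O(|T|_*)$.
\end{proof}

\medskip
From now on $s=6$. We solve (\ref{even}), (\ref{odd}) with the norm $\sum_m(1+|m|)^s\|U_m\|_{\Y^s}$, the $U_m$ being $\mathbb V$-valued. As $\otimes$ is bounded from $\mathbb V\times\mathbb V$ to $L^2(I)$, the brackets in (\ref{even}), (\ref{odd}) are bounded polynomial maps for this norm.

A real solution in this space gives a classical solution of (\ref{NSB}). Indeed, (\ref{res}) yields the weak form of each linear equation for data in $H^s$, by Plancherel's theorem. Any $F\in\Y^s$ is the bounded, locally uniform limit of cut-offs $\chi(X/n)F$ whose derivatives converge in $L^2$, so the weak form holds for data in $\Y^s$ as well. Next, $u$ is $C^5$ in $(x,y,t)$ with values in $\mathbb V$. We then read $\partial_z^2\theta$ from the heat equation, $\partial_z^2V_z$ from incompressibility, and $\partial_z^3V_h$ from the vorticity equation. Doing this twice gives $u\in H^3$ in $z$.

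\subsection{Properties of the linear operators}

Linearizing the amplitude equations at the front, in real and in imaginary directions, gives
\begin{gather*}
\M v=\binom{v_1''+C_*v_1'+(1-3A_*^2-gB_*^2)v_1-2gA_*B_*v_2}{C_*v_2'+(\rho-3B_*^2-gA_*^2)v_2-2gA_*B_*v_1},\\
\LL_1=\partial_X^2+C_*\partial_X+1-A_*^2-gB_*^2,\qquad \LL_2=C_*\partial_X+\rho-B_*^2-gA_*^2.
\end{gather*}
We have $\M(A_*',B_*')=0$ and $\LL_1A_*=\LL_2B_*=0$.

\begin{lemma}\label{linear}
Each of the following real equations has a solution depending linearly and boundedly on $h$:
\begin{align*}
\M v+\dot C(A_*',B_*')&=h\in(\Y^s)^2,& (v,\dot C)&\in(\Y^s)^2\times\R,\\
\LL_1(A_*\Phi+w)+2\dot\sigma A_*'&=h\in\I^s,& (\Phi,w,\dot\sigma)&\in\Y^s\times\I^s\times\R,\\
\LL_2(B_*\Phi+w)&=h\in\I^s,& (\Phi,w)&\in\Y^s\times\I^s.
\end{align*}
\end{lemma}

\begin{proof}
First let $h$ belong to $H^s_\eta=\{h:\cosh(\eta X)h\in H^s\}\subset\I^s$, with $\eta>0$ small. We use Palmer's theorem \cite{Pa}: a system of total order $n$ with convergent coefficients, having no exponent of real part $\pm\eta$, is Fredholm in these spaces with index $n_-+n_+-n$. Here $n_-$ counts the exponents at $-\infty$ with real part $>\eta$, and $n_+$ those at $+\infty$ with real part $<-\eta$. Recall that $1/g<\rho<1$.

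For $\M$ the index is $2+1-3=0$. The kernel is spanned by $(A_*',B_*')$ because $n_+=1$, and this vector is not in the range by Lemma \ref{simple}.

For $\LL_1$ the exponents at $-\infty$ are $0$ and $-C_*$. The kernel is trivial and the index is $0+1-2=-1$. The function $e^{C_*X}A_*$ solves the adjoint equation and decays at both ends, so it spans the cokernel. As $\int e^{C_*X}A_*A_*'<0$, the function $A_*'$ complements the range.

For $\LL_2$ the index is $1+0-1=0$, and the kernel is trivial since $B_*$ does not decay. This solves the three equations for $h\in H_\eta^s$, with $\Phi=0$.

For general $h$, let $\mathcal A$ be one of the three operators and $\mathcal A_\pm$ its limits at $\pm\infty$. The symbols of $\M_\pm$, $\LL_{1,+}$ and $\LL_{2,-}$ are invertible on $\R$, so their inverses preserve $\Y^s$ and $\I^s$. The two others,
\[
\LL_{1,-}=\partial_X(\partial_X+C_*),\qquad \LL_{2,+}=C_*\partial_X,
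\]
have bounded right inverses from $\I^s$ to $\Y^s$ by Lemma \ref{spaces}. Each inverse gains as many derivatives as its order. Take a smooth partition $\chi_-+\chi_+=1$ with $\chi_\pm=1$ for $\pm X\ge1$, and put $v^0=\chi_-\mathcal A_-^{-1}h+\chi_+\mathcal A_+^{-1}h$. This has the required form, since $\chi_-/A_*$ and $\chi_+/B_*$ belong to $\Y^s$. The error
\[
\mathcal Av^0-h=\sum_\pm\big([\mathcal A,\chi_\pm]+\chi_\pm(\mathcal A-\mathcal A_\pm)\big)\mathcal A_\pm^{-1}h
\]
lies in $H^s_\eta$ and is removed by the first step.
\end{proof}

\section{Estimates for the multipliers $S$ and $G$}\label{s4}

Let $e_1,e_2$ be the basis of $\mathbb Z^2$, and call $\pm e_1,\pm e_2$ the \emph{basic} modes. We have
\[
|m_1n_1+m_2n_2|^2\ge(|m_1|-|m_2|)^2+2|m_1m_2|(1-|\cos\alpha|).
\]
For odd non basic $m$ this is at least $1+4(1-|\cos\alpha|)$. So we can fix a small $\kappa>0$ such that, for small $\eps$,
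\begin{equation}\label{gap}
|K_m(0)|\ge k_c+2\kappa\quad(m\text{ odd, non basic}),\qquad |K_m(0)|\ge2\kappa\quad(m\ne0).
\end{equation}
Let $\mathcal N$ be the annulus $||K|-k_c|\le\kappa$. For $K\in\mathcal N$ put
\[
Q_K[f,F]=\big((f,\zeta_K)+(F,\nabla_K\zeta_K)\big)\zeta_K.
\]

\begin{lemma}\label{resolvent}
There is $\kappa'>0$ such that, for $\re\omega\ge-\kappa'$,
\begin{equation}\label{pole}
R^-(K,\omega)=\mathbf 1_{\mathcal N}(K)\frac{Q_K}{\lambda(|K|)+\omega}+R^\perp(K,\omega),
\end{equation}
where $R^\perp$ and $R^+$ are bounded from $\mathbb H$ to $\mathbb V$ uniformly in $(K,\omega)$. Their first and second derivatives are uniformly bounded for $|K|\ge\kappa$, $K\notin\partial\mathcal N$. For $R^+$ the same holds on $\partial\mathcal N$, and for derivatives along the whole axis $K_y=0$.
\end{lemma}

\begin{proof}
For $K'$ near $K\ne0$, identify $\V_K$ with $\V_{K'}$ by keeping $V_z,\theta$ and applying to $V_h$ the linear map
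\[
K/|K|^2\mapsto K'/|K'|^2,\qquad K^\perp/|K|\mapsto K'^\perp/|K'|.
\]
This map is analytic in $K'$, with $j$-th derivatives $\mathcal O(|K|^{-j})$. On the axis $K_y=0$, including $K=0$, keep instead $V_h,\theta$ and set $V_z=-iK_x'\int_{-1/2}^zV_x$.

We claim that $a_K(u,u)\ge c_0\|\nabla_Ku\|^2$, with $c_0>0$ independent of $K$, on three classes of spaces: on $\V_K^+$; on $\V_K^-$ for $K\notin\mathcal N$; and on the $M$-orthogonal complement of $\zeta_K$ in $\V_K^-$ for $K\in\mathcal N$. For large $|K|$ this is clear. For small $|K|$ it follows from $\|V_z\|\le|K|\,\|V_h\|$ and Poincar\'e's inequality. In between it follows by continuity and compactness, since $a_K$ is positive on these spaces and its second term is compact.

On these spaces we thus have
\begin{equation}\label{coerc}
|a_K(u,u)+\omega(Mu,u)|\ge c_1(\|\nabla_Ku\|^2+|\omega|\,\|u\|^2).
\end{equation}
In (\ref{res}) the component along $\zeta_K$ decouples and gives the first term of (\ref{pole}). The Lax-Milgram lemma bounds the rest. After the identifications above, the derivatives of the forms are bounded for the norm in (\ref{coerc}). Differentiating (\ref{res}) then bounds the derivatives of $R^+$ and $R^\perp$.
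\end{proof}

\medskip
Define the limit symbols
\[
\Gamma_1(\xi)=\frac1{1-iC\xi+(\xi+\sigma)^2},\qquad \Gamma_2(\xi)=\frac1{1-iC\xi+q^2}.
\]
Set $G^0_{e_j}=\Gamma_j(\xi)Q_{k_cn_j}$, $G^0_{-e_j}=\overline{\Gamma_j(-\xi)}\,Q_{-k_cn_j}$, and $G_m^0=0$ for the other odd modes. Set also $S_m^0=R^+(k_c(m_1n_1+m_2n_2),0)$. Fix a closed disc $\Omega$ centered at $(C_*,0)$ on which $C>0$. Below, $o(1)$ refers to $(\eps,\beta)\to0$, uniformly for $(C,\sigma)\in\Omega$.

\begin{lemma}\label{mult}
i) $\sup_m|G_m-G_m^0|_*=o(1)$.

ii) $\sup_m|S_m|_*=\mathcal O(1)$, the symbols $S_m^\flat$ and $S_m^{\flat\flat}$ are uniformly $\mathcal O(\eps)$, and $S_m(0)-S_m^0=o(1)$ for each $m$.

iii) Fix $(\eps,\beta)$, and let $T$ be one of the $S_m,G_m$. Then $T(0)$ is continuous in $(C,\sigma)$, and so is $(T(D)-T(0))F\in\I^s$ for each $F\in\Y^s$.
\end{lemma}

\begin{proof}
i) By (\ref{pole}), with $K=K_m(\xi)$,
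\begin{equation}\label{key}
G_m(\xi)=\frac{\mathbf 1_{\mathcal N}(K)\,Q_K}{1-iC\xi+\lambda(|K|)/\eps^2}+\mathcal O(\eps^2).
\end{equation}
As $\lambda$ is real, the denominator has modulus at least $C|\xi|$, however close $K$ is to the critical circle. Hence for $|\xi|\ge N$ both $G_m$ and $G_m^0$ are $\mathcal O(N^{-1}+\eps^2)$, uniformly in $m$.

Now fix $N\geq1$ and let $|\xi|\le N$. For non basic $m$ and small $\eps$, (\ref{gap}) shows that $K\notin\mathcal N$. So $G_m=\mathcal O(\eps^2)$ in $C^2[-N,N]$, uniformly in $m$. For the basic modes we have, in $C^2[-N,N]$,
\[
\frac{\ell_0}\eps(|K_{e_1}|-k_c)=\sigma+\xi+\mathcal O(\eps),\qquad \frac{\ell_0}\eps(|K_{e_2}|-k_c)=q+\frac{\xi\sin\beta}{\sin(\alpha+\beta)}+\mathcal O(\eps).
\]
By (\ref{lambda}), $G_m-G^0_m\to0$ in $C^2[-N,N]$. Since $N$ is arbitrary, i) follows.

ii) For $|\xi|\le\kappa\ell/\eps$, the vector $K_m(\xi)$ stays in $|K|\ge\kappa$ if $m\ne0$, and on the axis if $m=0$. There $S_m'=\mathcal O(\eps)$ and $S_m''=\mathcal O(\eps^2)$. For larger $|\xi|$ we use $\|S_m^\flat\|\le2\sup\|S_m\|/|\xi|$, and likewise for $S_m^{\flat\flat}$. The last assertion is the continuity of $R^+$ at $K\ne0$, and is trivial for $m=0$.

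iii) $T(0)$ and $T'(0)$ are continuous in $(C,\sigma)$. So is $T(\xi)$, except perhaps at the single $\xi$ where $K_m(\xi)=0$. We conclude by dominated convergence in the formulas of Lemma \ref{spaces}.
\end{proof}

\section{Bifurcation equation}\label{s5}

\subsection{Resolution with respect to the non basic modes}\label{s51}

For complex amplitudes $\mathbf A=(A_1,A_2)$ put
\[
Z=\gamma^{-1/2}\sum_{j=1,2}(A_j\zeta_je^{i\phi_j}+c.c.),\qquad N_j(\mathbf A)=(2-|A_j|^2-g|A_{3-j}|^2)A_j.
\]

\begin{lemma}\label{LS}
Fix a ball in the space of complex amplitudes $\mathbf A\in(\Y^s)^2$. For small $(\eps,\beta)$ there are maps $r_j$ and $h_j$ on this ball, with $r_j(\mathbf A)\in\Y^s$ real valued and $h_j(\mathbf A)\in\I^s$, having the following properties. They are $o(1)$ together with their derivatives in $\mathbf A$, and for each $\mathbf A$ they are continuous in $(C,\sigma)\in\Omega$. Every solution of
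\begin{equation}\label{bif}
A_j=\Gamma_j(D)N_j(\mathbf A)+r_j(\mathbf A)A_j+h_j(\mathbf A),\qquad j=1,2,
\end{equation}
gives a real solution of (\ref{even}), (\ref{odd}) with $W=Z+o(1)$ and $Y=\mathcal O(1)$.
\end{lemma}

\begin{proof}
To follow the structure modulo $\I^s$, we perform the reduction in two Banach algebras. The first consists of constants, on which a symbol $T$ acts by $T(0)$. The second is
\[
\widehat\Y=\{(F,F^0)\in\Y^s\times\Y^s:\ F-F^0\in\I^s\},
\]
with norm $\|F\|_{\Y^s}+\|F-F^0\|_{\I^s}$ and componentwise product, on which $T$ acts by $(T(D)F,T(0)F^0)$. By Lemma \ref{spaces}, products are bounded and this action has norm $\mathcal O(|T|_*)$. We treat $A_j$ and $\overline{A_j}$ as independent variables in an arbitrary fixed ball. All maps are then holomorphic, and bounds on their derivatives follow from Cauchy's inequalities.

\emph{Elimination.} For bounded $W$, (\ref{even}) is a contraction in $Y$ and gives $Y=S[0,W\otimes W]+\mathcal O(\eps^2)$. Let $\Pi$ be the $M$-orthogonal projection on the $\zeta_je^{i\phi_j}$ and their conjugates, and write $W=Z+\widetilde W$ with $\Pi\widetilde W=0$. By Lemma \ref{mult},
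\[
(1-\Pi)G=(1-\Pi)(G-G^0)=o(1).
\]
So the $(1-\Pi)$ part of (\ref{odd}) is a contraction in $\widetilde W$ and gives $\widetilde W=o(1)$. Both fixed points are continuous in $(C,\sigma)$, by Lemma \ref{mult} iii), dominated convergence in $m$, and the uniformity of the contractions. There remains
\begin{equation}\label{Z}
Z=G^0\big[(M+\tau^{-1}E)Z,\ Z\otimes Y^1+Y^1\otimes Z\big]+o(1),\qquad Y^1=S[0,Z\otimes Z].
\end{equation}
In $\widehat\Y$, replacing $S$ by $S(0)$ changes $Y^1$ by a pair $(f,0)$ with $f=\mathcal O(\eps)$ in $\I^{s-1}$. Multiplication by $Z$ preserves this property. Since $\xi\Gamma_j$ is bounded, $G^0$ recovers the lost derivative. As $Y^1$ has finitely many modes, we may therefore replace it in (\ref{Z}) by $Y^0=S^0[0,Z\otimes Z]$.

\emph{Symmetries.} The problem commutes with translations of $\phi$ and preserves real functions. The problem for constants also commutes, mode by mode, with
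\[
\mathsf C(V_h,V_z,\theta)=(-\overline{V_h},\overline{V_z},\overline\theta),
\]
which fixes $\zeta_K$. Hence for constants the $e_j$ component of the right hand side of (\ref{Z}) is $\zeta_jA_j$ times a power series in $|A_1|^2,|A_2|^2$ with real coefficients.

\emph{Cubic terms.} With $Y^0$ in place of $Y^1$, the bracket in (\ref{Z}) is a pointwise function of $\mathbf A$. Its linear part contributes $2A_j$. Its cubic part contributes $-\gamma^{-1}(\gamma_0|A_j|^2+\gamma_1|A_{3-j}|^2)A_j$ with real $\gamma_0,\gamma_1$. These numbers do not depend on $j$, by the reflection exchanging $n_1$ and $n_2$. The flux condition does not break this symmetry, as the mean mode $Y_0^0$ has no velocity.

To compute them, take constant amplitudes and let $\langle\cdot,\cdot\rangle$ be the scalar product averaged over $\phi$. Incompressibility gives $\langle Y^0\otimes Z,\nabla Z\rangle=0$ and
\[
\langle Z\otimes Y^0,\nabla Z\rangle=-\langle Z\otimes Z,\nabla Y^0\rangle=-\sum_ma(Y_m^0,Y_m^0).
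\]
The sum runs over $m=0,\pm2e_j,\pm e_1\pm e_2$. With $d_j=|A_j|^2$ this reads
\[
2\gamma_0(d_1^2+d_2^2)+4\gamma_1d_1d_2=L(\pi)(d_1+d_2)^2+\tfrac12L(0)(d_1^2+d_2^2)+2\big(L(\alpha)+L(\pi-\alpha)\big)d_1d_2.
\]
By (\ref{g}), $\gamma_0=\gamma$ and $\gamma_1=g\gamma$. In both algebras, (\ref{Z}) thus becomes $A_j=\Gamma_jN_j(\mathbf A)+o(1)$.

\emph{The remainder.} For constants, the remainder is $r_jA_j$, where $r_j$ is a real power series in $|A_1|^2,|A_2|^2$ which is $o(1)$ on any fixed polydisc. Taking the polydisc large, this series defines $r_j(\mathbf A)$ on our ball of $(\Y^s)^2$.

Now apply the reduction in $\widehat\Y$ to the pair $(\mathbf A,\mathbf A)$. The first component is the reduction of (\ref{even}), (\ref{odd}). The second component, evaluated at any $X$, is the reduction for the constants $\mathbf A(X)$, because this evaluation commutes with the successive approximations. So the remainder is a pair $(r_jA_j+h_j,\ r_jA_j)$ which is $o(1)$ in $\widehat\Y$. In particular $h_j=o(1)$ in $\I^s$.
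\end{proof}

\subsection{Final bifurcation equation}

Let $\mathcal X$ be the real Banach space of $w\in\Y^s$ with $\im w\in\I^s$. We look for
\[
A_j=e^{i\Phi_j}w_j,\qquad w_j\in\mathcal X,\qquad \Phi_j\in\Y^s\text{ real}.
\]
Then (\ref{bif}) becomes $\mathcal F=\mathcal E$, where
\begin{align*}
\mathcal F_j(\Phi,w,C,\sigma)&=w_j-\Gamma_j(0)N_j(w)-e^{-i\Phi_j}\big(\Gamma_j(D)-\Gamma_j(0)\big)\big[e^{i\Phi_j}N_j(w)\big],\\
\mathcal E_j(\Phi,w,C,\sigma)&=r_j(\mathbf A)w_j+e^{-i\Phi_j}h_j(\mathbf A).
\end{align*}
Both maps take values in $\mathcal X^2$, because $\Gamma_j(0)$ and $r_j$ are real and $\I^s$ is an ideal. The map $\mathcal F$ is independent of $(\eps,\beta)$. It is analytic in all its arguments, since $\Gamma_j$ is analytic in $(C,\sigma)$ for the norm $|\cdot|_*$. Moreover
\[
\Gamma_1^{-1}(D)=1-C\partial_X-(\partial_X+i\sigma)^2,\qquad \Gamma_2^{-1}(D)=1+q^2-C\partial_X.
\]
So by (\ref{red}), $\mathcal F$ vanishes at $p_*=(0,\mathbf A_*,C_*,0)$, where $\mathbf A_*=(A_*,B_*)$.

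Put $N'=DN(\mathbf A_*)$ and $v=\dot w+i(A_*\dot\Phi_1,B_*\dot\Phi_2)$. The derivative of $\mathcal F$ at $p_*$ is
\[
(\dot\Phi,\dot w,\dot C,\dot\sigma)\mapsto v-\Gamma(D)\big[N'v+\dot C\mathbf A_*'+2i\dot\sigma(A_*',0)\big].
\]
It takes the value $f\in\mathcal X^2$ if $v=f+\tilde v$ and
\[
(N'-\Gamma^{-1}(D))\tilde v+\dot C\mathbf A_*'+2i\dot\sigma(A_*',0)=-N'f\in\mathcal X^2.
\]
The operator $N'-\Gamma^{-1}(D)$ acts as $\M$ on real parts and as $(\LL_1,\LL_2)$ on imaginary parts. Lemma \ref{linear} therefore gives a bounded right inverse $J$ of $D\mathcal F(p_*)$.

As $\mathcal E$ is only known to be continuous in $(C,\sigma)$, we first freeze these parameters in $\mathcal E$ at a value $\hat p\in\Omega$. For small $(\eps,\beta)$ the map
\[
f\mapsto f-\mathcal F(p_*+Jf)+\mathcal E(\Phi,w,\hat p),\qquad (\Phi,w,C,\sigma)=p_*+Jf,
\]
is a contraction of a small ball of $\mathcal X^2$, uniformly in $\hat p$. Its fixed point is $o(1)$ and is continuous in $\hat p$. The resulting map $\hat p\mapsto(C,\sigma)=(C_*,0)+o(1)$ sends $\Omega$ continuously into itself. At a fixed point, given by Brouwer's theorem, (\ref{bif}) holds with $\mathbf A=\mathbf A_*+o(1)$. With Lemma \ref{LS} this gives the solution and part ii) of Theorem \ref{walls}.

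If $\alpha=\pi/2$ and $\beta=0$, the reflection $y\mapsto-y$ acts by $A_2\mapsto\overline{A_2}$ and commutes with the reduction. The same argument with $w_2$ real and $\Phi_2=0$ gives a symmetric wall.

\subsection{Solutions at infinities}

By Lemma \ref{spaces} and summability in $m$, $U$ converges uniformly as $X\to\pm\infty$. The limit of $T(D)F$ is $T(0)F(\pm\infty)$. Hence $U(\pm\infty)$ is the solution of the problem for constants with amplitudes $\mathbf A(\pm\infty)$, and is a steady solution of (\ref{NSB}).

At $-\infty$, $\mathbf A$ is close to $(1,0)$, and the second equation of (\ref{bif}) reads $(g-\rho+o(1))A_2=0$. So $A_2(-\infty)=0$, and by equivariance $U(-\infty)$ is independent of $\phi_2$. After a shift of $\phi_1$ making $A_1$ real, it is invariant under $\mathsf C$, that is, under a half turn around the vertical axis. It therefore carries no mean flow and no mean horizontal pressure gradient. This small nonzero steady solution, periodic in $k_1\cdot\mathbf x$, is the classical roll solution.

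At $+\infty$ the first equation reads $(g\rho-1+o(1))A_1=0$, and we find in the same way the rolls with wave vector $k_2$. Theorem \ref{walls} is proved.

\section{Spectral stability of the orthogonal wall}\label{s6}

We prove Theorem \ref{stab}. Here $n_1=e_x$, $n_2=e_y$ and $\ell=\ell_0$.

\subsection{Setting of the eigenvalue problem}

A Floquet solution splits into two Floquet solutions. In the first, as in the wall, odd modes have parity $-$ in $z$ and even modes have parity $+$. In the second it is the opposite. Multiplying $v$ by $e^{i(\phi_1-|k_1|\ell X/\eps)}=e^{ic|k_1|t}$ exchanges the two classes, and amounts to shifting $\eps^2\Lambda$ by $-ic|k_1|$. It is thus enough to consider the first class, with
\begin{equation}\label{strip}
|\eps^2\im\Lambda|\le c|k_1|.
\end{equation}

Let $S^\Lambda,G^\Lambda$ be $S,G$ with $-iC\xi$ replaced by $\Lambda-iC\xi$. Now $K_m(\xi)$ either lies on the axis $K_y=0$ or has $|K_y|\ge k_c/2$. So the identifications in Lemma \ref{resolvent} extend holomorphically to small $|\im K_x|$, uniformly in $K$, the test functions being taken in $\V_{\overline K}$. They change the forms by $\mathcal O(|\im K_x|)$ for the norm in (\ref{coerc}). The simple eigenvalue $\lambda$ and $Q_K$ extend holomorphically too. Hence Lemma \ref{resolvent} remains valid, with $\mathbf 1_{\mathcal N}(\re K)$ in (\ref{pole}).

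Near the critical circle we can write $\lambda/\eps^2=r(\xi)^2$, where $r$ is holomorphic, real for real $\xi$, and $r'$ is bounded. For $|\im\xi|\le2\eta$ we then have $\im r=\mathcal O(\eta)$. If $\eta$ is small, $1+r^2$ has modulus at least $\frac12$ and argument at most $\pi/4$ in absolute value. For $\re\Lambda\ge-\eta$ this gives
\begin{equation}\label{low}
|1+\Lambda-iC\xi+\lambda/\eps^2|\ge c_2\big(1+|\Lambda-iC\xi|+|\lambda|/\eps^2\big).
\end{equation}
The symbols of $S^\Lambda$ and $G^\Lambda$ are therefore holomorphic and uniformly bounded for $|\im\xi|\le2\eta$. Such symbols act on $\mathcal W_\eta=e^{\eta X}L^2+e^{-\eta X}L^2$, with norm controlled by their supremum in the strip. They give the unique solutions in $\mathcal W_\eta$ of the corresponding linear problems, as one sees by testing against the exponentially decaying solutions of the adjoint problems.

A Floquet solution thus satisfies the linearization of (\ref{even}), (\ref{odd}), with $S^\Lambda,G^\Lambda$ in place of $S,G$. Eliminating its even modes by a Neumann series, we obtain for its odd part
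\[
\mathbb A_\eps(\Lambda)v:=v-G^\Lambda\mathcal Q^\Lambda v=0,
\]
where $\mathcal Q^\Lambda$ is uniformly bounded and holomorphic in $\Lambda$. The odd parts of $\partial_XU$ and $\partial_{\phi_1}U$ are two independent elements of $\ker\mathbb A_\eps(0)$. They correspond to the span of $\partial_tu$ and $\partial_xu$.

If the theorem failed, there would be $\eps_n\to0$ and $\Lambda_n$ satisfying (\ref{strip}) and $\re\Lambda_n\ge-1/n$, for which $\mathbb A_{\eps_n}(\Lambda_n)$ has some other null vector. We pass to subsequences freely and exclude two cases.

\subsection{Bounded exponents}

The proof of Lemma \ref{mult} applies in the strip, by (\ref{low}). As after (\ref{Z}), $S^\Lambda$ may be replaced by $S^0$: the difference is $o(1)$ from weighted $L^2$ to weighted $H^{-1}$, and the limit of $G^\Lambda$ gains one derivative. So $\mathbb A_\eps(\Lambda)$ converges in norm, locally uniformly in $\Lambda$. The limit is triangular and equals the identity on the non basic components. Write $v_1\pm iw$ for the amplitudes of the modes $\pm e_1$, and $v_2$ for the common amplitude of the modes $\pm e_2$. On $(v_1,v_2,w)$ the limit is
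\[
(\Lambda+\Gamma^{-1}(D))^{-1}(\Lambda-\M\oplus\LL_1).
\]

Let $\re\Lambda\ge0$ and $\eta$ be small. The exponents of $\M-\Lambda$ at both infinities stay outside $|\re\nu|\le\eta$. This operator is then Fredholm of index $0$ for the weight $e^{-\eta|X|}$, and its eigenvectors and generalized eigenvectors decay. By Lemma \ref{simple}, its only eigenvalue with $\re\Lambda\ge0$ is $0$, which is algebraically simple.

For $\LL_1-\Lambda$, the exponents at $-\infty$ have real parts $\ge0$ and $\le-C_*$, and those at $+\infty$ have real parts $>\eta$ and $<-C_*$. The index is again $0$. Multiplication by $e^{C_*X/2}$ sends its eigenvectors and generalized eigenvectors into $L^2$, and turns $\LL_1$ into a self-adjoint Schr\"odinger operator with the positive null vector $e^{C_*X/2}A_*$. So here too the only eigenvalue with $\re\Lambda\ge0$ is $0$, and it is algebraically simple.

A bounded sequence $\Lambda_n$ must therefore tend to $0$. By the theorem of Gohberg and Sigal \cite{GS}, the total multiplicity of the characteristic values of a holomorphic Fredholm family in a disc, on whose boundary it is invertible, is unchanged by small perturbations. Near $0$ this multiplicity is $2$. It is exhausted by the two known null vectors, a contradiction.

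\subsection{Unbounded exponents}

If $\re\Lambda_n\to\infty$, then $G^{\Lambda_n}\to0$ by (\ref{low}), and $\mathbb A_{\eps_n}(\Lambda_n)$ is invertible. So assume $\re\Lambda_n\to\Lambda_\infty\ge0$ and $|\xi_n|\to\infty$, where $\xi_n=\im\Lambda_n/C$. By (\ref{strip}), $\eps_n\xi_n/\ell\to\kappa_\infty\in[-k_c,k_c]$.

Conjugate by the isometry $e^{i\xi_nX}$. This replaces $\Lambda_n$ by its real part and $K_m(\xi)$ by $K_m(\xi_n+\xi)$. By (\ref{low}), large $|\xi|$ again contribute arbitrarily little to $G$. For bounded $\xi$,
\[
K_m(\xi_n+\xi)\to(m_1k_c+\kappa_\infty,\ m_2k_c).
\]
If $\kappa_\infty\ne0$, these vectors stay away from the critical circle for all odd $m$, and $G\to0$.

Let $\kappa_\infty=0$. Only the basic modes can contribute. For $m=\pm e_1$ we have $|\lambda|/\eps^2\to\infty$, so they do not. For $m=\pm e_2$ we have $r'=\mathcal O(K_x)\to0$. Hence $\lambda/\eps^2$ tends to a constant $\lambda_\infty\in[0,\infty]$, locally uniformly in $\xi$. If $\lambda_\infty=\infty$, again $G\to0$. Otherwise the operator converges in norm, as in the previous subsection, to a triangular operator which is invertible if
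\[
C_*\partial_X+1-\Lambda_\infty-\lambda_\infty-3B_*^2-gA_*^2
\]
is invertible. The coefficient of order zero has limits at most $1-g<0$ at $-\infty$ and at most $1-3\rho<0$ at $+\infty$. For small $\eta$ this scalar operator has index $0$ and trivial kernel.

In all cases $\mathbb A_{\eps_n}(\Lambda_n)$ is invertible for large $n$. This contradiction proves Theorem \ref{stab}.

\appendix
\section{Appendix}

System (\ref{red}) is a bistable competition system, and the comparison arguments below are of a classical type \cite{VVV}. We give them in full because the second equation has no diffusion.

\subsection{Heteroclinic of the reduced system}\label{A1}

We prove Theorem \ref{front} by shooting in $C>0$. With $t=-X$, $b=B^2$ and $h=\rho-b-gA^2$, system (\ref{red}) reads
\[
\ddot A=C\dot A-A(1-A^2-gb),\qquad C\dot b=2bh.
\]
The equilibrium $A=0$, $b=\rho$ has a one-dimensional unstable manifold. On its branch $A>0$ we have, as $t\to-\infty$,
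\begin{equation}\label{start}
\dot A\sim\nu A,\qquad \rho-b\sim\frac{g\rho}{\rho+C\nu}A^2,
\end{equation}
where $\nu>C$ is the positive root of $\nu^2-C\nu=g\rho-1$. In particular $h<0$ at first.

Let $(-\infty,t_1)$ be the maximal interval on which $\dot A>0$ and $A<1$. Since $\dot h=-2bh/C-2gA\dot A$, we have $h<0$ up to and including $t_1$. So $b$ is positive and decreasing. The quotient $Q=\dot A/A$ satisfies
\[
-Q^2+CQ-1<\dot Q<-Q^2+CQ+g,
\]
whence $\dot A\le\bar QA$ with $\bar Q=C+\sqrt g$.

Suppose $t_1<\infty$ and $\dot A(t_1)=0$, so that $\ddot A(t_1)\le0$. Then $A(t_1)<1$, since otherwise $\ddot A=gb>0$. Also $\ddot A(t_1)\ne0$, since otherwise $\dddot A=gA\dot b<0$ would make $\dot A$ negative just before $t_1$. For finite $t_1$ there are thus two alternatives, both open in $C$:
\[
\text{(a)}\quad A(t_1)=1,\ \dot A(t_1)>0;\qquad\text{(b)}\quad A(t_1)<1,\ \dot A(t_1)=0,\ \ddot A(t_1)<0.
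\]

If $t_1=\infty$, the orbit converges monotonically to an equilibrium with $A>0$. This cannot be the mixed equilibrium $(A_m,b_m)$ with $b_m>0$. Indeed $h<0$ would read $b-b_m>g(A_m^2-A^2)>0$. Then $1-A^2-gb<0$ and $\ddot A>0$, contradicting convergence. So the limit is $(1,0)$.

For $C\ge2$ the quotient $Q$ stays above $1$, and (a) holds.

Now suppose that (b) fails, so that $A$ increases to $1$. Taking $a=A^2$ as variable,
\begin{equation}\label{bal}
0\le\tfrac12\dot A(t_1)^2=C\int_0^1\dot A\,dA-\frac12\int_0^1(1-a-gb)\,da.
\end{equation}
We have $0\le b-(\rho-ga)_+=\min(b,-h)$ and $da\le2\bar Q\,dt$. Hence
\[
\int_0^1\big(b-(\rho-ga)_+\big)^2da\le2\bar Q\int(-bh)\,dt\le C\bar Q.
\]
As $g\int_0^1(\rho-ga)_+da=\rho^2/2$, (\ref{bal}) gives
\[
\tfrac14(1-\rho^2)\le\tfrac12C\bar Q+\tfrac g2(C\bar Q)^{1/2}.
\]
This is false for small $C$, so (b) holds there. By connectedness, $t_1=\infty$ for some $C_*\in(0,2)$. Both end points are hyperbolic, so the convergence is exponential.

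For uniqueness and monotonicity, consider $y=\dot A$ and $b$ as functions of $A\in(0,1)$:
\[
\frac{dy}{dA}=C-\frac{A(1-A^2-gb)}y,\qquad \frac{db}{dA}=\frac{2bh}{Cy}.
\]
Suppose there are two fronts with $\tilde C\ge C$ and $\tilde\rho\ge\rho$, one inequality being strict. By (\ref{start}), $\tilde y>y$ and $\tilde b>b$ for small $A$. At a first contact with $\tilde b=b$, we have $h\le\tilde h<0$ and $\tilde C\tilde y\ge Cy$, not both equalities. Then $(\tilde b-b)'>0$, which is impossible. At a first contact with $\tilde y=y$ and $\tilde b>b$, we have $(\tilde y-y)'>0$, also impossible. So both inequalities persist, and the right hand side of (\ref{bal}) cannot vanish for both fronts. Therefore $C_*$ is unique and strictly decreasing in $\rho$.

Multiplying (\ref{red}) by $(A_*',B_*')$ and integrating gives (\ref{speed}). Finally $b>\rho-gA^2$ implies
\[
y^2\ge(g\rho-1)A^2-\tfrac12(g^2-1)A^4.
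\]
So $\int A_*'^2\,dX=\int_0^1y\,dA$ stays away from $0$ as $q\to0$, and $C_*=\mathcal O(q^2)$.

\subsection{The translation eigenvalue}

\begin{lemma}\label{simple}
If $v\ne0$ tends to $0$ at infinities and $\M v=\Lambda v$ with $\re\Lambda\ge0$, then $\Lambda=0$ and $v$ is a multiple of $(A_*',B_*')$. The equation $\M v=(A_*',B_*')$ has no solution tending to $0$ at infinities.
\end{lemma}

\begin{proof}
Change the sign of the first component. Then $\M$ becomes an operator $\widetilde\M$ with off-diagonal coefficients $2gA_*B_*>0$ and with the positive null vector $\zeta=(-A_*',B_*')$.

Let $f$ be real, continuous, positive somewhere in one component, and tending to $0$ at infinities. Assume that $f_j$ is smooth and $(\widetilde\M f)_j\ge0$ wherever $f_j>0$. We claim that $f$ is a multiple of $\zeta$.

The row sums of the coefficients of order zero have negative limits at $\pm\infty$. Choose $R$ so that they are negative for $|X|\ge R$ and some $f_j$ is positive somewhere in $[-R,R]$. Let $t>0$ be the least number such that $d=f-t\zeta\le0$ on $[-R,R]$. A positive maximum of $\max(d_1,d_2)$ would occur in $|X|>R$, for some component $j$, and would give $(\widetilde\M d)_j<0$ at a point where $f_j>0$. So $d\le0$ on $\R$, and some component vanishes at a point $X_0$.

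If $d_2(X_0)=0$, then $d_2'(X_0)=0$, and $(\widetilde\M d)_2\ge0$ forces $d_1(X_0)=0$. Near any zero of $d_1$ we have $f_1>0$, and the strong maximum principle for the first equation gives $d_1=0$ nearby. Thus $d_1\equiv0$, and then $(\widetilde\M d)_1\ge0$ gives $d_2\equiv0$. This proves the claim.

If $\widetilde\M v=\zeta$ with $v$ real, the claim applies to $v+t\zeta$ for large $t$ and gives a contradiction.

If $\widetilde\M v=\Lambda v$, write $v_j=f_je^{i\vartheta_j}$ with $f_j=|v_j|$. Where $f_1>0$,
\[
(\widetilde\M f)_1=(\re\Lambda+\vartheta_1'^2)f_1+2gA_*B_*\big(f_2-\re(v_2e^{-i\vartheta_1})\big)\ge0.
\]
The second component satisfies the same relation with the indices exchanged and without the squared derivative. By the claim, $f$ is a positive multiple of $\zeta$, so these expressions vanish. Hence $\vartheta_1=\vartheta_2$ is constant, $v$ is a multiple of $\zeta$, and $\Lambda=0$.
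\end{proof}

\end{document}
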